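\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\begin{center}
{\LARGE {\sc Round Funnels for Multiple M2's}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf {\sc Abstract}}
\end{center}

We study the BPS equation of the non-associative matrix model of $N$ M2-branes proposed by Bagger and Lambert. Its known fuzzy three-sphere funnel describes an M5-brane only if the coupling is tuned to $N$. We construct a new family of exact $SO(4)$-covariant funnels. At a single value of the coupling they have the energy of $Q$ M5-branes and, at large $N$, the profile of the self-dual string, for every positive integer $Q$ and infinitely many $N$. We solve the linearized equation about them in closed form. For $Q=1$ we prove that, apart from symmetry rotations, the number of light modes grows as $N^{3/2}$, with no projection of the algebra. At fixed spin the modes that stay light are the even scalar harmonics of the three-sphere. They have the multiplicities found on the M5-brane, although in general not the same scaling exponents.

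\newpage

\section{\sl Introduction}

In \cite{BL1} Bagger and Lambert wrote down a three-dimensional ${\cal N}=2$ Lagrangian for $N$ M2-branes whose coordinates lie in a non-associative algebra. Their main test was the intersection
\be
\begin{array}{lccccccc}
M5:&0&1&&3&4&5&6\\
M2:&0&1&2&&&&
\end{array}
\ee
Seen from the M5-brane this is the self-dual string \cite{HLW}, a spike whose height $s=x^2$ is proportional to $N/R^2$. For an algebra built from $N\times N$ matrices and a Hermitian matrix $G$ with $G^2=1$, they obtained as the BPS condition the equation of Basu and Harvey \cite{BH},
\be
\frac{dX^a}{ds}+\frac{K}{4!}\,\epsilon^{abcd}[G,X^b,X^c,X^d]=0 .
\label{BH}
\ee
Here $a=1,\dots,4$ labels the directions $x^3,\dots,x^6$, and the bracket is the signed sum over all orderings. The solution considered in \cite{BH,BL1} is a funnel whose cross-section is the fuzzy three-sphere of Guralnik and Ramgoolam \cite{GR}.

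This funnel has two defects. First, it matches the self-dual string only if $K=M^3/(8\pi\sqrt{2N})$, where $M$ is the Planck mass. The coupling must therefore be retuned whenever membranes are added. Second, it has too many modes, since its matrices contain all the harmonics of $S^2\times S^2$ \cite{Ram}. To be left with the expected $N^{3/2}$ degrees of freedom one must remove most of them by hand. This was done by a truncation in \cite{BL1}, and in \cite{BC} by a projection under which the bracket in (\ref{BH}) vanishes. A related construction suppresses unwanted modes by adding terms to the action \cite{DO}. The general fluctuation problem for (\ref{BH}) was left open in \cite{BH}; see also \cite{Copland}.

Later work concentrated on increasing the supersymmetry. The ${\cal N}=8$ theory of \cite{BLG} has an $SO(4)$-covariant funnel, but with a positive metric and finitely many fields it is confined to a single four-dimensional algebra and its direct sums \cite{nogo}. The Nambu bracket describes the M5-brane with infinitely many fields \cite{HM}. Its finite truncations display the power $N^{3/2}$ \cite{CHMS}, but the same theorem denies them a positive invariant metric.

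The ${\cal N}=6$ ABJM theory \cite{ABJM} exists for all $N$, and its free energy grows as $N^{3/2}$ at strong coupling \cite{DMP}. Its funnels have the right profile at fixed coupling \cite{GRVV}. However, they have only $SU(2)\times U(1)$ symmetry, and their fluctuations live on a two-sphere \cite{NPR}. We know of no earlier matrix funnel that combines $SO(4)$ symmetry, arbitrarily large $N$, and the M5-brane tension at fixed coupling.

In this paper we construct such funnels. They solve the original model of \cite{BL1} with
\be
K=\frac{M^3}{8\pi}
\label{K}
\ee
for all $N$, and the new ingredient is that the two eigenspaces of $G$ have different dimensions. Each funnel carries an integer $Q$, and its energy is exactly that of $Q$ M5-branes. The value $Q=1$ occurs for every $N=2r^2$ with $r\ge2$. The Guralnik--Ramgoolam sphere turns out to have $Q=\sqrt{2N+1}$, which explains the tuning in \cite{BH,BL1}. The new funnels also address the second defect. For $Q=1$ the unwanted harmonics of $S^2\times S^2$ become heavy as $N$ grows, and the number of light modes is of order $N^{3/2}$.

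The plan is as follows. Section two puts the BPS equation in spinor form. Section three finds all covariant solutions for which the eigenspaces of $G$ are irreducible, and section four computes their profile and energy. Section five diagonalizes the linearized equation, and section six counts the light modes. We end with some comments, including what remains unresolved.

\section{\sl The BPS Equation}

The algebra of \cite{BL1} consists of $N\times N$ matrices with the product $X\cdot Y=\Lambda XY\Lambda$, where $\Lambda=(1+iG)/\sqrt2$. Apart from a decoupled centre-of-mass element, the four chiral superfields are taken to anticommute with $G$. The Lagrangian is
\be
{\cal L}=\frac12\int d^4\theta\,\tr(\cZ^A\cZ_A^\dag)-\Big(\frac{\kappa}{8}\,\epsilon_{ABCD}\int d^2\theta\,\tr(G\cZ^A\cZ^B\cZ^C\cZ^D)+{\rm h.c.}\Big).
\label{L}
\ee
We consider bosonic configurations with Hermitian scalars $X^a(s)$. As shown in \cite{BL1}, these satisfy the superspace constraint of the model, and they preserve half of its supersymmetry when (\ref{BH}) holds, with $K$ proportional to $\kappa$. The sign of $K$ is a choice of orientation.

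Let $\cR_\pm$ be the eigenspaces of $G$, with dimensions $N_\pm$ and $N=N_++N_-$. We write
\be
G=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X^a=\begin{pmatrix}0&x^{a\dag}\\ x^a&0\end{pmatrix},\qquad x^a:\cR_+\to\cR_- .
\ee
Since $G$ anticommutes with $X^a$, the second term in (\ref{BH}) is $K\epsilon^{abcd}GX^bX^cX^d$. The equation becomes
\be
\frac{dx^a}{ds}=K\epsilon^{abcd}x^bx^{c\dag}x^d .
\label{rect}
\ee
It is invariant under $SO(4)$ and under the group $U(N_+)\times U(N_-)$ of unitary matrices that commute with $G$.

Let $\tau_i$ be the Pauli matrices and let $\sigma^a=(1,-i\tau_1,-i\tau_2,-i\tau_3)$ be the unit quaternions. They satisfy
\be
\sigma^b\sigma^{c\dag}\sigma^d-\sigma^d\sigma^{c\dag}\sigma^b=2\epsilon^{abcd}\sigma^a ,
\ee
the identity that underlies the bifundamental form of the ${\cal N}=8$ theory \cite{VR}. We define $x_{\alpha\alpha'}=\sigma^a_{\alpha\alpha'}x^a/\sqrt2$ and contract the identity with $x^bx^{c\dag}x^d$. Then (\ref{rect}) takes the form
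\be
\frac{dx}{ds}=-K\,\cT(x),\qquad
\cT(x)_{\alpha\alpha'}=x_{\beta\alpha'}\,x_{\beta\beta'}^\dag\,x_{\alpha\beta'}-x_{\alpha\beta'}\,x_{\beta\beta'}^\dag\,x_{\beta\alpha'} .
\label{spinor}
\ee
Repeated indices are summed, and $x_{\beta\beta'}^\dag$ is the adjoint of the matrix $x_{\beta\beta'}$. The two factors of $Spin(4)=SU(2)\times SU(2)$ act on the unprimed and primed indices.

\section{\sl Round Funnels}

In each term of $\cT$, one spinor index is contracted between the first two matrices and the other between the last two. This suggests a tensor product, with one factor for each $SU(2)$.

For the factors we use the bifundamental fuzzy two-sphere of \cite{GRVV,NPR}. Take two harmonic oscillators $a_\alpha$. The states with $m-1$ quanta form the $m$-dimensional representation of $SU(2)$, and the operators $a_\alpha^\dag$ map it to the representation of dimension $m+1$. We call these two matrices a raising pair, and their adjoints a lowering pair. In either case we have matrices $A_\alpha:\mathbb{C}^m\to\mathbb{C}^{m'}$, with $m'=m\pm1$, and the oscillator algebra gives
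\be
A_\alpha^\dag A_\alpha=m',\qquad A_\alpha A_\alpha^\dag=m .
\label{pair}
\ee

Let $B_{\alpha'}:\mathbb{C}^n\to\mathbb{C}^{n'}$ be a second such pair, and set
\be
(x_0)_{\alpha\alpha'}=A_\alpha\otimes B_{\alpha'},\qquad N_+=mn,\qquad N_-=m'n' .
\ee
These matrices are $SO(4)$-covariant: a rotation of the index $a$ is undone by a unitary transformation of $\cR_\pm$. Substituting in (\ref{spinor}) and using (\ref{pair}), we find
\begin{align}
\cT(x_0)_{\alpha\alpha'}&=(A_\beta A_\beta^\dag)A_\alpha\otimes B_{\alpha'}(B^\dag_{\beta'}B_{\beta'})-A_\alpha(A_\beta^\dag A_\beta)\otimes(B_{\beta'}B^\dag_{\beta'})B_{\alpha'}\nonumber\\
&=Q\,(x_0)_{\alpha\alpha'},
\end{align}
where
\be
Q=mn'-m'n .
\label{Q}
\ee
Hence $x=f(s)x_0$ is a solution when $df/ds=-KQf^3$. For $Q>0$ we obtain the funnel
\be
x(s)=\frac{x_0}{\sqrt{2KQs}},\qquad s>0 .
\label{funnel}
\ee

There are no other nonzero covariant solutions for which $\cR_+$ and $\cR_-$ are irreducible. Indeed, let $\cR_+$ be the representation of dimensions $(m,n)$. Its product with the vector representation contains each of $(m\pm1,n\pm1)$ at most once, and nothing else. By Schur's lemma a covariant $x$ is then a complex multiple $f(s)x_0$ of one of our tensor products. The equation $df/ds=-KQ|f|^2f$ keeps the phase of $f$ constant, and a symmetry removes it. For $Q>0$ this is (\ref{funnel}) up to a shift of $s$. For $Q=0$ the solution is constant, and for $Q<0$ the funnel extends in the opposite direction.

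The funnels with $Q>0$ fall into three families:
\be
\begin{array}{llll}
{\rm I}:&A\ {\rm raising},&B\ {\rm raising},&Q=m-n,\\
{\rm II}:&A\ {\rm lowering},&B\ {\rm lowering},&Q=n-m,\\
{\rm III}:&A\ {\rm lowering},&B\ {\rm raising},&Q=m+n .
\end{array}
\ee
Family II is the mirror image of family I, obtained by exchanging $\cR_+$ with $\cR_-$ and the two $SU(2)$ factors with each other.

The matrices of family III connect neighbouring latitudes of the fuzzy four-sphere, and have appeared in that form in \cite{SJT,Hasebe}. For them $N=2mn+m-n-1$, so that
\be
Q^2=2N+1+(m-n-1)^2 .
\label{III}
\ee
The Guralnik--Ramgoolam sphere is the case $m=n+1$, which is the only funnel in our list with $N_+=N_-$.

Family I is the one we need. For any two positive integers $Q$ and $n$ it contains a funnel with
\be
N_+=n(n+Q),\qquad N_-=(n+1)(n+Q+1).
\label{I}
\ee
In contrast to (\ref{III}), $N$ can now grow while $Q$ stays fixed. For $Q=1$ we have $N=2(n+1)^2=8,18,32,\dots$.

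\section{\sl Five-Brane Charge}

We now identify $Q$ with the number of M5-branes by comparing profiles and energies. The tensions of the branes are $T_2=M^3/(2\pi)^2$ and $T_5=M^6/(2\pi)^5$. If $N$ membranes are shared equally among $Q$ five-branes, the self-dual string has the profile \cite{HLW,BH}
\be
s=\frac{2\pi N}{QM^3R^2}.
\label{sds}
\ee

From (\ref{pair}), the matrix $X^aX^a$ equals $R_+^2=N_-f^2$ on $\cR_+$ and $R_-^2=N_+f^2$ on $\cR_-$. In family I at fixed $Q$ these radii agree up to a relative correction of order $N^{-1/2}$. We define $R$ as their geometric mean, so that $R^4=N_+N_-f^4$. With the coupling (\ref{K}), the funnel (\ref{funnel}) obeys
\be
s=\frac{2\pi\widehat N}{QM^3R^2},\qquad \widehat N=2\sqrt{N_+N_-}.
\ee
For family I, (\ref{I}) gives $(N_--N_+)^2=2N+Q^2-1$, and therefore
\be
\widehat N=\sqrt{(N-1)^2-Q^2}.
\ee
At fixed $Q$ we recover (\ref{sds}), including its coefficient, up to a relative correction of order $1/N$.

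The energy of a BPS solution per unit length of string, in excess of that of the flat membranes, is $T_2\int ds\,\tr(dX^a/ds)^2$ \cite{BH}. We have $\tr x_0^{a\dag}x_0^a=N_+N_-$. The part of the funnel inside radius $R$ thus has energy
\be
E=2T_2N_+N_-\int_s^\infty ds\,\Big(\frac{df}{ds}\Big)^2=\frac12T_2KQR^4=Q\,T_5\,\frac{\pi^2R^4}{2}.
\ee
This is exactly the energy of $Q$ five-branes filling a four-ball of radius $R$. One value of $K$ gives this result for all $N$ and $Q$.

The same calculation applies to the Guralnik--Ramgoolam funnel. At the coupling (\ref{K}) it has the energy of $\sqrt{2N+1}$ five-branes, by (\ref{III}). The factor $1/\sqrt{2N}$ in the coupling of \cite{BH,BL1} serves to cancel this multiplicity at large $N$.

There is an independent check that $Q=1$ is the right unit. Setting $x_{\alpha1}=Y_\alpha$ and $x_{\alpha2}=0$ is consistent with (\ref{spinor}), and leaves
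\be
\frac{dY_\alpha}{ds}=-K\big(Y_\beta Y_\beta^\dag Y_\alpha-Y_\alpha Y_\beta^\dag Y_\beta\big).
\ee
This is the half-BPS equation of the ABJM theory. Its irreducible funnel \cite{GRVV}, which describes one M5-brane, has $Y_\alpha$ proportional to a lowering pair. It corresponds to $B=(1,0)$ with $n=n'=1$, for which (\ref{Q}) gives $Q=1$. The ABJM funnel and the round funnel with $Q=1$ therefore solve the same equation and have the same tension.

\section{\sl Fluctuations}

We perturb (\ref{funnel}) by writing $x=f(s)(x_0+\xi)$. To first order
\be
s\frac{d\xi}{ds}=-\frac{1}{2Q}H\xi,\qquad H=\cT'-Q,
\ee
where $\cT'$ is the real-linear derivative of $\cT$ at $x_0$. An eigenvector of $H$ with eigenvalue $-2Q\nu$ behaves as $\xi\propto s^\nu$. We call $\nu$ its exponent.

The exponents also determine the masses of the scalars in (\ref{L}). The Hermitian and anti-Hermitian parts of a fluctuation of $Z^A$ enter the quadratic energy through the squares of $\partial_s\pm(\frac12-\nu)/s$. They therefore feel the potentials $((\nu-1)^2-\frac14)/s^2$ and $(\nu^2-\frac14)/s^2$, and a mode with large $|\nu|$ is heavy.

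We begin with one tensor factor. Let $E_A$ be the space of pairs $\phi_\alpha$ of $m'\times m$ matrices, with inner product $\tr\phi_\alpha^\dag\psi_\alpha$. It has two subspaces, consisting of the pairs $A_\alpha h$ and the pairs $hA_\alpha$, where $h$ is a square matrix of the appropriate size. By (\ref{pair}), the orthogonal projections onto them are
\be
(U\phi)_\alpha=\frac1{m'}A_\alpha(A_\beta^\dag\phi_\beta),\qquad
(V\phi)_\alpha=\frac1{m}(\phi_\beta A_\beta^\dag)A_\alpha .
\ee

Let $p=\min(m,m')$. Under $SU(2)$, the space $E_A$ contains the spins $l=0$ and $l=p$ once, and the spins $1\le l\le p-1$ twice. The square matrices of size $m$ contain each of the spins $0,\dots,m-1$ once. Hence, for $1\le l\le p-1$, $U$ and $V$ act as rank-one projections on a two-dimensional multiplicity space.

To find the angle between them, take $A$ to be raising; the lowering case follows by taking adjoints. If $J_i$ are the $SU(2)$ generators on $\mathbb{C}^m$, then $A_\gamma^\dag A_\beta=\frac12(m+1)\delta_{\gamma\beta}+J_i(\tau_i)_{\gamma\beta}$. A matrix $h$ of spin $l$ satisfies $2J_ihJ_i=(\frac12(m^2-1)-L)h$, where $L=l(l+1)$. It follows that
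\be
A_\gamma^\dag A_\beta\,h\,A_\beta^\dag A_\gamma=\tfrac12(m+1)^2h+2J_ihJ_i=(mm'-L)h .
\ee
The left-hand side, multiplied on the left by $A$, is $mm'\,UV(Ah)$. On the multiplicity space we therefore have
\be
\tr UV=1-\omega,\qquad \omega=\frac{L}{mm'} .
\label{angle}
\ee
For $l=0$ we have $U=V=1$, while for $l=p$ one projection is $1$ and the other is $0$. These two cases are the restrictions of the two-dimensional problem, with $\omega=0$ and $\omega=1$, to a common eigenvector.

Since $\omega>0$ for $l\ge1$, the two subspaces together span $E_A$. We can define an antilinear map on $E_A$ by
\be
(Ah)^*=Ah^\dag,\qquad (hA)^*=h^\dag A .
\ee
By cyclicity of the trace, this rule complex conjugates every inner product among the vectors $Ah$ and $h'A$. It is therefore a well-defined antiunitary involution, and it commutes with $U$, $V$ and $SU(2)$.

The same definitions apply to $E_B$, where we denote the spin by $l'$ and set $L'=l'(l'+1)$ and $\omega'=L'/(nn')$. The fluctuation $\xi$ lies in $E_A\otimes E_B$. Put
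\be
c_1=mn',\qquad c_2=m'n,\qquad c_1-c_2=Q .
\ee
For $\xi=\phi\otimes\chi$, varying the three matrices in the first term of (\ref{spinor}) gives in turn $c_1V\phi\otimes\chi$, $c_1(V\phi)^*\otimes(U\chi)^*$ and $c_1\phi\otimes U\chi$. The second term gives the same expressions with $U\leftrightarrow V$ and $c_1\to c_2$. Thus
\begin{align}
\cT'\xi={}&c_1\big[(V\otimes1+1\otimes U)\xi+(V\otimes U)\xi^*\big]\nonumber\\
&-c_2\big[(U\otimes1+1\otimes V)\xi+(U\otimes V)\xi^*\big].
\end{align}
On the real subspaces $\xi^*=\pm\xi$, the operator $H$ becomes
\begin{align}
H_+&=c_1(1+V)\otimes(1+U)-c_2(1+U)\otimes(1+V)-2Q,\label{Hp}\\
H_-&=c_2(1-U)\otimes(1-V)-c_1(1-V)\otimes(1-U).\label{Hm}
\end{align}
In the sector of spins $(l,l')$ these are symmetric matrices of size at most four. Each eigenvalue gives a real multiplet of dimension $(2l+1)(2l'+1)$. We call a sector interior if the size is four. The eigenvalues will depend on the combinations
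\be
y=nn'L+mm'L',\qquad z=LL',\qquad d=nn'L-mm'L',
\ee
which are $c_1c_2$ times $\omega+\omega'$, $\omega\omega'$ and $\omega-\omega'$ respectively.

Consider first $H_-$. The symmetry rotations $\xi=i(h'x_0-x_0h)$, with $h$ and $h'$ Hermitian, obey $\xi^*=-\xi$. They span the images of $U\otimes U$ and $V\otimes V$ in that subspace, and $H_-$ annihilates them. In an interior sector they account for two eigenvalues. There (\ref{Hm}) is a combination of two rank-one projections with overlap $(1-\omega)(1-\omega')$, so the other two eigenvalues have sum $-Q$ and product $-(y-z)$. Their exponents obey
\be
2Q^2\nu(2\nu-1)=y-z .
\label{quad}
\ee

In family I, the rotations are the only zero modes of $H_-$. In an interior sector this holds because $y>z$. If $l$ or $l'$ vanishes, the rotations fill the sector. If $l$ is maximal, then $H_-=c_2\,1\otimes(1-V)$, whose kernel is the image of $V\otimes V$. The case of maximal $l'$ is the same with the factors exchanged.

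Next consider $F=H_++2Q$ in an interior sector. On one multiplicity space, the matrices $S=1+U$ and $\tilde S=1+V$ each have eigenvalues $1$ and $2$. From (\ref{angle}),
\be
\tr S\tilde S=5-\omega,\qquad \tr S^2\tilde S=\tr S\tilde S^2=9-3\omega,\qquad \tr\tilde S^{-1}S=2+\tfrac12\omega .
\ee
Using $c_1^2+c_2^2=Q^2+2c_1c_2$ and $c_1^3-c_2^3=Q^3+3Qc_1c_2$, we obtain
\begin{align}
\tr F&=9Q,\nonumber\\
\tr F^2&=25(c_1^2+c_2^2)-2c_1c_2(5-\omega)(5-\omega')=25Q^2+10y-2z,\\
\tr F^3&=81(c_1^3-c_2^3)-27Qc_1c_2(3-\omega)(3-\omega')=81Q^3+81Qy-27Qz .\nonumber
\end{align}
The eigenvalues of $\tilde S^{-1}S$ are $e^{\pm\varphi}$, with $\cosh\varphi=1+\omega/4$. With $\varphi'$ defined likewise,
\be
\det F=16\prod_{\pm,\pm}\big(c_1-c_2e^{\pm\varphi\pm\varphi'}\big)=16Q^4-16Q^2y-4Q^2z+4d^2 .
\ee
Newton's identities now give
\be
\det(\mu-F)=\mu^4-9Q\mu^3+(28Q^2-5y+z)\mu^2-(36Q^3-18Qy)\mu+\det F .
\ee
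Substituting $\mu=2Q(1-\nu)$ and dividing by four, we find that the exponents are the roots of
\be
P(\nu)=2Q^4\nu^2(\nu+1)(2\nu-1)-Q^2y\,\nu(5\nu-1)+Q^2z\,\nu(\nu-2)+d^2 .
\label{quartic}
\ee

This completes the linearized problem for all three families. In an interior sector the exponents are two zeros, the two roots of (\ref{quad}) and the four roots of (\ref{quartic}). In the other sectors they are a subset of these, selected by inserting the values $0$ and $1$ of the projections in (\ref{Hp}) and (\ref{Hm}).

Two exact solutions provide checks. In the sector $(0,0)$ we find $H_+=2Q$ and $\nu=-1$, which is the translation of the funnel in $s$. Also, $x^a=f_a(s)x_0^a$ (no sum) solves (\ref{rect}) when $df_1/ds=-KQf_2f_3f_4$ and its permutations hold, as in \cite{Nogradi}. These ellipsoidal funnels require a root $\nu=1$ in the sector $(1,1)$, and (\ref{quartic}) has this root.

\section{\sl Light Modes}

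It is useful to recall what one expects from the M5-brane. There $s$ is a harmonic function on $\mathbb{R}^4$ \cite{HLW}. A scalar harmonic $Y$ of degree $2l$ on $S^3$ has spins $(l,l)$, and it gives the two deformations $\delta s=R^{-2l-2}Y$ and $\delta s=R^{2l}Y$. Since $\delta R/R\propto R^2\delta s$, their exponents are
\be
\nu=l,\qquad \nu=-l-1 .
\label{M5}
\ee
For $l=0$ the first of these changes $N$ and should be omitted. Only even degrees are relevant to the model (\ref{L}), because conjugation by $G$ sends $X^a$ to $-X^a$. No sector with $l\ne l'$ appears.

The Guralnik--Ramgoolam funnel does not behave in this way. It has $mm'=nn'=(Q^2-1)/4$, so at fixed $l,l'$ the coefficients of (\ref{quad}) and (\ref{quartic}), divided by the leading ones, stay bounded as $N\to\infty$. All its exponents stay bounded in every sector, and no harmonic of $S^2\times S^2$ decouples.

We now take the funnel of family I with $Q=1$. We set $m=r$ and $n=r-1$, so that $N=2r^2$, $l\le r$ and $l'\le r-1$. Then
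\be
y=r(r-1)L+r(r+1)L',\qquad d=r\big[r(L-L')-(L+L')\big].
\ee
We assume $r\ge7$, and call a mode light if it is not a symmetry rotation and
\be
|\nu|\le \frac r6 .
\ee
The constant $1/6$ is chosen only to simplify the estimates.

First, $H_-$ has no light modes. It vanishes in the sector $(0,0)$. In any other sector, $L\le mm'$ and $L'\le nn'$ imply that
\be
y-z\ge r(r-1)\max(L,L')\ge2r(r-1).
\label{yz}
\ee
For $|\nu|\le r/6$ the left-hand side of (\ref{quad}) is at most $r^2/9+r/3$, which is smaller.

Second, we consider $H_+$ with $l\ne l'$. Put $k=|l-l'|$ and $t=l+l'+1$. Then
\be
|L-L'|=kt,\qquad L+L'=\tfrac12(t^2+k^2-1)\le t\big(\max(l,l')+\tfrac12\big)\le t^2 .
\ee
Suppose that either $k\ge2$, or $k=1$ and $\max(l,l')\le(r-1)/2$. In both cases
\be
|d|\ge rt\big(rk-\max(l,l')-\tfrac12\big)\ge\tfrac12r^2t .
\ee
Since $y\le r(r+1)t^2$, it follows that
\be
\frac{d^2}{y}\ge\frac{r^3}{4(r+1)}>\frac{r(r-1)}4 .
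\label{lower}
\ee

On the other hand, every real $\nu$ obeys $\nu(2-\nu)\le1$ and $2\nu^2(1+\nu)(1-2\nu)\le9/4$. By (\ref{yz}) we have $z\le y$ and $y>9/4$. A root of (\ref{quartic}) therefore satisfies
\be
\frac{d^2}{y}\le5\nu^2+|\nu|+2 .
\ee
For a light mode the right-hand side is at most $5r^2/36+r/6+2$, which is less than $r(r-1)/4$ when $r\ge7$. This contradicts (\ref{lower}), so these sectors contain no light modes.

Third, we consider $H_+$ with $l=l'$ and $1\le l\le r-2$. The sector is interior, and
\be
P(\nu)=2\nu^2(\nu+1)(2\nu-1)-2r^2L\,\nu(5\nu-1)+L^2\nu(\nu-2)+4r^2L^2 .
\label{diag}
\ee
Direct substitution gives
\begin{align}
P(0)&=4r^2L^2>0,\nonumber\\
P(l)&=Ll(l-1)(l^2+2-6r^2)\le0,\nonumber\\
P(-l-1)&=L(l+1)(l+2)(l^2+2l+3-6r^2)<0,\\
P(\pm r)&\le4r^4+2r^3-5r^4L<0,\nonumber
\end{align}
where the last line uses $2\le L\le r(r-1)$. Since $P$ is positive at large $|\nu|$, these signs locate all four roots. Two of them have $|\nu|>r$. The other two satisfy
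\be
-l-1<\nu_-<0<\nu_+\le l .
\label{between}
\ee

We conclude that, for spins $l,l'\le(r-1)/2$, the only modes that can be light are the translation and the two multiplets $\nu_\pm$ in each sector $(l,l)$. These multiplets are light whenever $l+1\le r/6$. They have the representations, the multiplicities and the signs of the M5-brane modes (\ref{M5}). At any fixed spins, all other modes except the symmetry rotations decouple as $N\to\infty$.

We can now count. The multiplets (\ref{between}) supply at least
\be
2\sum_{1\le l\le r/6-1}(2l+1)^2=\frac{r^3}{81}+O(r^2)
\ee
light modes. Conversely, at any spin a light mode belongs to $H_+$ and has $|l-l'|\le1$. There are at most $12(2l'+1)^2$ such modes for each $l'\le r-1$, and hence fewer than $16r^3$ in all. Thus
\be
\Big(\frac1{81}+o(1)\Big)\Big(\frac N2\Big)^{3/2}\le\ \#\{\mbox{light modes}\}\ \le16\Big(\frac N2\Big)^{3/2}.
\label{count}
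\ee
By comparison, the total number of modes other than symmetry rotations is $8N_+N_--N_+^2-N_-^2+1$, which is asymptotic to $\frac32N^2$.

There are two respects in which the spectrum differs from that of the M5-brane. Dividing (\ref{diag}) by $r^2$ and letting $r\to\infty$, we find
\be
\nu_\pm\to\frac{1\pm\sqrt{1+40\,l(l+1)}}{10}.
\label{limit}
\ee
These exponents grow linearly with $l$, as in (\ref{M5}), but with slope $\sqrt{2/5}$ instead of $1$. Exact agreement holds only for the translation and for the ellipsoidal mode. In addition, light modes with $|l-l'|=1$ do occur near the cutoff. For example, $H_+$ vanishes in the sector $(r,r-1)$. Such modes are included in (\ref{count}).

\section{\sl Comments}

We have found $SO(4)$-covariant funnels in the model of \cite{BL1} that have the tension of any given number of M5-branes, with a coupling that does not depend on $N$. We computed their complete linearized spectrum within that model. For one M5-brane, the restriction to scalar harmonics at fixed spin and the $N^{3/2}$ count both follow from the BPS equation, whereas in \cite{BL1,BC} the reduction in the number of modes was imposed.

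The matrices of family I have a familiar origin. The states of four oscillators with $m-n=Q$ form the ladder representation of $SO(4,2)$ with helicity $Q/2$ \cite{MT}, and $x_0$ connects two adjacent levels of it. The five-brane charge is therefore twice a helicity. The fuzzy four-sphere, from which the earlier funnel descends, is instead based on the compact group $SO(6)$.

The algebraic equation solved by $x_0$ also defines half-BPS vacua of tiny graviton matrix theory. The vacua listed in \cite{SJT} are built from Guralnik--Ramgoolam spheres. The direct sum of a member of family I and its mirror image has $\tr G=0$, as that theory requires, and is a further solution.

The symmetry $U(N_+)\times U(N_-)$ is global in (\ref{L}), so its rotations are Goldstone modes, which we excluded from (\ref{count}). It can be gauged with ${\cal N}=2$ Chern--Simons terms \cite{CS}. For our funnels $[Z^A,Z_A^\dag]$ and $[X^a,\partial_\mu X^a]$ vanish, so they do not source the vector multiplet and remain solutions.

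Several questions are left open. Our analysis is classical, and (\ref{count}) counts modes about a soliton; it does not compute the free energy of the membranes. The model has only four supercharges. We have classified the covariant funnels only for irreducible $\cR_\pm$, and those with $Q=1$ exist only for $N=2r^2$. Finally, the mismatch between (\ref{limit}) and (\ref{M5}) shows that (\ref{L}) is not the exact theory of the M2--M5 system. The exponents depend on the K\"ahler potential as well as on the superpotential, and it would be interesting to know whether a different scale-invariant K\"ahler potential removes the mismatch.

\end{document}
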